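\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\N}{\mathbf{N}}
\begin{document}

\title{A short proof of the observation estimate at one time\\
for the heat equation with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract .- We give a short proof of the H\"older observation estimate of
Buffe and Phung for the Neumann heat equation with a bounded potential, with
the same dependence on the time and on the potential. No Morse theory is
needed: the weights are translates of one bump function, together with two
functions built on the first Dirichlet eigenfunction. All boundary terms then
cancel, the commutator estimate reduces to one pointwise inequality, and the
theorem follows from a bound on the frequency function at a single time scale.

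\section{Introduction and main result}

This note is concerned with quantitative unique continuation, from a
measurement at a single time, for the heat equation with a bounded potential
and Neumann boundary condition.

\bigskip

Throughout, $\Omega$ is a bounded connected open subset of $\mathbb{R}^{n}$
with $C^{\infty}$ boundary and outward unit normal $\nu$, and all functions are
real valued. Given $T>0$ and $a\in L^{\infty}(\Omega\times(0,T))$, let $u$
solve
\[
\left\{
\begin{array}{ll}
\partial_{t}u-\Delta u+au=0 & \text{in }\Omega\times(0,T),\\
\partial_{\nu}u=0 & \text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)\in L^{2}(\Omega). &
\end{array}
\right.
\]
Our purpose is to give a simpler proof of the following theorem of Buffe and
Phung \cite{BuP}.

\bigskip

Theorem 1 .- \textit{For every non-empty open set $\omega\subset\Omega$ there
are $K>0$ and $\beta\in(0,1)$, depending on $(\Omega,\omega)$ alone, such that
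for all $t\in(0,T]$,
\[
\|u(\cdot,t)\|_{L^{2}(\Omega)}\leq
\Big(e^{K\left(1+\frac{1}{t}+t\alpha+\alpha^{2/3}\right)}
\|u(\cdot,t)\|_{L^{2}(\omega)}\Big)^{\beta}
\|u(\cdot,0)\|_{L^{2}(\Omega)}^{1-\beta},
\]
where $\alpha=\|a\|_{L^{\infty}(\Omega\times(0,t))}$.}

\bigskip

Under the Dirichlet condition, estimates of this kind were obtained with
Gaussian weights (\cite{PW}, \cite{PWZ}). The Neumann case is treated in
\cite{BuP} by a global argument, which was extended in \cite{DWZ}, with the same
weights, to variable coefficients and first order terms. We keep the framework
of \cite{BuP}, itself based on \cite{BT} and \cite{P}. One multiplies $u$ by
several weights $e^{-s\rho_{i}(x)/(T-t+h)}$ with $s$ small, and shows that the
frequency function of the resulting vector grows more slowly than
$(T-t+h)^{-2}$. Four parts of their proof are removed.

\begin{itemize}
\item The weights of \cite{BuP} come from a Morse function whose critical
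points are carried into $\omega$, and permuted, by flows of vector fields. Ours
are given by the formula (\ref{weights}).

\item Their commutator estimate splits $\Omega$ into regions adapted to each
weight and treats the regions separately. We use one inequality valid on all of
$\overline{\Omega}$, Proposition 1 $(iii)$.

\item One of their boundary integrals survives and has to be absorbed. Here none
survives, because the Laplacian of a Dirichlet eigenfunction vanishes on
$\partial\Omega$.

\item They conclude with a logarithmic convexity lemma at three times, a
discussion of three ranges of $h$ and an optimization in $h$. We fix the time
scale at the start and integrate the differential inequality once.
\end{itemize}

Some other ideas used below are also known. Pairing two weights with opposite
normal derivatives is classical for Carleman estimates with Neumann or Robin
condition (\cite{FI}, \cite{FGGP}). Hiding a critical point of one weight under
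another weight goes back to Burq \cite{B}; see \cite{W} for more than two
weights. Both devices appear in \cite{BuP}. Our bump functions follow the usual
chain of balls, although no estimate is iterated along it. Locating the mass at
the final time through a bound on the frequency, on a time scale that depends on
the solution, is borrowed from the Gaussian setting (\cite{EFV}, \cite{PW},
\cite{PWZ}; see also \cite[Section 3.1]{WZ}).

\section{Preliminaries}

This section contains two propositions, one on the weights and one on
integration by parts. We first state the two standard facts that are used
without proof.

\bigskip

First, the Dirichlet Laplacian on $\Omega$ has an eigenfunction $\psi\in
C^{\infty}(\overline{\Omega})$ with $0<\psi\leq1$ in $\Omega$. On
$\partial\Omega$ it satisfies $\psi=\Delta\psi=0$ and, by Hopf's lemma,
$\nabla\psi\neq0$ (see \cite[Sections 6.3--6.5]{E}).

\bigskip

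Second, set $H_{\nu}^{2}=\{v\in H^{2}(\Omega);\ \partial_{\nu}v=0\text{ on
}\partial\Omega\}$. For $0<\tau<T$, the solution $u$ belongs to
$H^{1}(\tau,T;L^{2}(\Omega))\cap L^{2}(\tau,T;H_{\nu}^{2})$. This space embeds
continuously in $C([\tau,T];H^{1}(\Omega))$, and $C^{1}([\tau,T];H_{\nu}^{2})$
is dense in it (see \cite{LM}). Multiplying the equation by $u$ gives
\begin{equation}
\|u(\cdot,t')\|_{L^{2}(\Omega)}\leq e^{T\|a\|_{\infty}}
\|u(\cdot,t)\|_{L^{2}(\Omega)}\qquad\text{for }0\leq t\leq t'\leq T.
\label{energy}
\end{equation}

\bigskip

Proposition 1 .- \textit{There are a constant $c\in(0,1]$ and a finite family of
functions $\rho_{i}\in C^{\infty}(\overline{\Omega})$, indexed by
$I=\{0,\dots,m\}\cup\{+,-\}$, with the following properties.}

\begin{description}
\item[$(i)$] \textit{For all $i\in I$, $c|\nabla\rho_{i}|^{2}\leq\rho_{i}\leq1$
in $\overline{\Omega}$, and $\rho_{i}\geq c$ in
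$\overline{\Omega}\setminus\omega$.}

\item[$(ii)$] \textit{The functions $\rho_{0},\dots,\rho_{m}$ are constant near
$\partial\Omega$. On $\partial\Omega$, $\rho_{+}$ and $\rho_{-}$ are equal to
the same constant, $\nabla\rho_{+}=-\nabla\rho_{-}$ and $\Delta\rho_{\pm}=0$.}

\item[$(iii)$] \textit{For all $\sigma>0$,}
\[
c\sum_{i\in I}\rho_{i}\,e^{-\sigma\rho_{i}}\leq
\sum_{i\in I}\Big(|\nabla\rho_{i}|^{2}+\frac{1}{\sigma}\Big)e^{-\sigma\rho_{i}}
\qquad\text{\textit{in} }\overline{\Omega}.
\]
\end{description}

Proof .- The set $Z$ of critical points of $\psi$ is a compact subset of
$\Omega$. Fix $x_{0}\in\omega$. Cover $Z$ by finitely many closed balls
contained in $\Omega$ and join them to $x_{0}$ by paths in $\Omega$. This gives
a compact connected set $Y\subset\Omega$ containing $Z$ and $x_{0}$. Let
$0<r<\operatorname{dist}(Y,\partial\Omega)$. Finitely many open balls of radius
$r$ centered in $Y$ cover $Y$, and by connectedness we can visit all their
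centers, starting from $x_{0}$, by steps in $Y$ of length at most $r/2$. Call
$x_{0},x_{1},\dots,x_{m}$ the successive points, repetitions being allowed.

Let $b(x)=\exp\big(-|x|^{2}/(r^{2}-|x|^{2})\big)$ for $|x|<r$, and $b(x)=0$
otherwise. Note that $b(x)\geq e^{-1/3}>1/2$ for $|x|\leq r/2$. Define
\begin{equation}
\rho_{i}(x)=1-2^{-i}\,b(x-x_{i})\quad(0\leq i\leq m),\qquad
\rho_{\pm}(x)=1-\gamma\,(1\pm\psi(x)). \label{weights}
\end{equation}
Here $\gamma\in(0,1/2)$ is so small that $\min_{0\leq i\leq m}\rho_{i}<1-2\gamma$
on $Z$. This is possible because the minimum is continuous and less than $1$ on
the compact set $Z$.

Property $(ii)$ is clear. All the functions take their values in $[0,1]$. The
only one that vanishes is $\rho_{0}$, and it does so only at $x_{0}$. Near
$x_{0}$, both $\rho_{0}$ and $|\nabla\rho_{0}|^{2}$ are comparable to
$|x-x_{0}|^{2}$. Hence $(i)$ holds for small $c$, by compactness.

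To prove $(iii)$, consider the compact sets $E_{k}=\{x\in\overline{\Omega};\
\rho_{k}(x)=\min_{i\in I}\rho_{i}(x)\}$. Apart from $x_{0}$ when $k=0$, no
critical point $x$ of $\rho_{k}$ lies in $E_{k}$. Indeed, the possibilities are:

\begin{itemize}
\item $1\leq k\leq m$ and $x=x_{k}$; then $\rho_{k-1}(x)<1-2^{-k}=\rho_{k}(x)$;

\item $0\leq k\leq m$ and $|x-x_{k}|\geq r$; then $\rho_{+}(x)<1=\rho_{k}(x)$;

\item $k=\pm$ and $x\in Z$; then $\rho_{i}(x)<1-2\gamma\leq\rho_{k}(x)$ for some
$i$.
\end{itemize}

By compactness and the behavior of $\rho_{0}$ near $x_{0}$, there is therefore
$C_{0}\geq1$ such that $\rho_{k}\leq C_{0}|\nabla\rho_{k}|^{2}$ on $E_{k}$, for
every $k\in I$. Each point of $\overline{\Omega}$ lies in some $E_{k}$. At that
point, for any $i\in I$, we have $z=\rho_{i}-\rho_{k}\geq0$ and $ze^{-\sigma
z}\leq1/\sigma$, so
\[
\rho_{i}\,e^{-\sigma\rho_{i}}=(\rho_{k}+z)\,e^{-\sigma z}e^{-\sigma\rho_{k}}
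\leq C_{0}\Big(|\nabla\rho_{k}|^{2}+\frac{1}{\sigma}\Big)e^{-\sigma\rho_{k}}.
\]
Summing over $i$ gives $(iii)$ for any $c\leq1/((m+3)C_{0})$.

\bigskip

The second proposition is the usual Rellich identity.

\bigskip

Proposition 2 .- \textit{Let $\rho,q\in C^{\infty}(\overline{\Omega})$, $f\in
H^{2}(\Omega)$, and $L_{\rho}f=2\nabla\rho\cdot\nabla f+f\Delta\rho$. Then}
\begin{align*}
\int_{\Omega}qf\,L_{\rho}f & =-\int_{\Omega}f^{2}\,\nabla\rho\cdot\nabla q
+\int_{\partial\Omega}qf^{2}\,\partial_{\nu}\rho,\\
-\int_{\Omega}\Delta f\,L_{\rho}f & =\int_{\Omega}\big(2\nabla f\cdot\nabla
^{2}\rho\,\nabla f+f\,\nabla\Delta\rho\cdot\nabla f\big)
+\int_{\partial\Omega}\big(|\nabla f|^{2}\partial_{\nu}\rho
-\partial_{\nu}f\,L_{\rho}f\big).
\end{align*}

Proof .- By density we may take $f$ smooth. Apply Green's formula, using
$fL_{\rho}f=\operatorname{div}(f^{2}\nabla\rho)$ and
\[
\nabla f\cdot\nabla(L_{\rho}f)=2\nabla f\cdot\nabla^{2}\rho\,\nabla f
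+f\,\nabla\Delta\rho\cdot\nabla f+\operatorname{div}(|\nabla f|^{2}\nabla\rho).
\]

\section{Proof of Theorem 1}

There are five steps. Step 1 fixes the time scale and the weighted unknown.
Step 2 shows that the boundary plays no role. Step 3 estimates the commutator.
Step 4 bounds the frequency function near the final time, and Step 5 turns this
bound into a lower bound for $u$ on $\omega$.

\subsection{Step 1: The time scale and the change of functions}

By restricting the time interval, we may assume $t=T$. If $u(\cdot,T)=0$ there
is nothing to prove, so by homogeneity we assume
$\|u(\cdot,T)\|_{L^{2}(\Omega)}=1$. Set
\[
\lambda=3+\frac{2}{T}+2T\alpha+\alpha^{2/3}+\ln\|u(\cdot,0)\|_{L^{2}(\Omega)}.
\]
It is enough to find $M>0$, depending only on $(\Omega,\omega)$, such that
\begin{equation}
1\leq e^{M\lambda}\|u(\cdot,T)\|_{L^{2}(\omega)}. \label{goal}
\end{equation}
Indeed, raising (\ref{goal}) to the power $\beta=1/(1+M)$ gives Theorem 1 with
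$K=3M$.

By (\ref{energy}), $T\alpha+\ln\|u(\cdot,0)\|_{L^{2}(\Omega)}\geq0$. Hence,
using (\ref{energy}) again,
\begin{equation}
\lambda\geq3+\frac{2}{T}+T\alpha+\alpha^{2/3},\qquad
e^{-\lambda}\leq\|u(\cdot,t)\|_{L^{2}(\Omega)}\leq e^{\lambda}
\quad(0\leq t\leq T). \label{lambda}
\end{equation}
For a number $\delta\in(0,1]$, to be chosen in Step 5, put
\[
t_{1}=T-\frac{2}{\lambda}>0,\qquad t_{2}=T-\frac{1}{\lambda},\qquad
h=\frac{\delta}{\lambda},\qquad\Gamma(t)=T-t+h.
\]
We work on $[t_{1},T]$, where $h\leq\Gamma\leq3/\lambda\leq1$. The constants
$C,C_{1},C_{2}$ below depend only on $(\Omega,\omega)$. In particular they do
not depend on $\delta$.

Take $c$ and $(\rho_{i})_{i\in I}$ from Proposition 1. Let $d=m+3$ be the number
of weights, and set
\[
C_{1}=\max_{i\in I}\max_{\overline{\Omega}}\big(4|\nabla^{2}\rho_{i}|
+2|\nabla\Delta\rho_{i}|^{2}\big),\qquad
s=\min\Big(\frac{c}{2},\frac{1}{C_{1}}\Big),\qquad
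\varepsilon=cs\in\Big(0,\frac{1}{2}\Big].
\]
By Proposition 1 $(i)$ and the choice of $s$, the functions
$q_{i}=\rho_{i}-s|\nabla\rho_{i}|^{2}$ satisfy
\begin{equation}
\frac{\rho_{i}}{2}\leq q_{i}\leq\rho_{i},\qquad
\nabla\rho_{i}\cdot\nabla q_{i}=|\nabla\rho_{i}|^{2}
-2s\nabla\rho_{i}\cdot\nabla^{2}\rho_{i}\,\nabla\rho_{i}
\geq\frac{1}{2}|\nabla\rho_{i}|^{2}. \label{q}
\end{equation}
Let $f_{i}=u\,e^{-s\rho_{i}/\Gamma}$ and $\f=(f_{i})_{i\in I}$. Substituting
$u=f_{i}\,e^{s\rho_{i}/\Gamma}$ in the heat equation, we get
\begin{equation}
\partial_{t}\f+\Sop\f=\Aop\f-a\f, \label{eq}
\end{equation}
where
\[
(\Sop\f)_{i}=-\Delta f_{i}+\frac{s}{\Gamma^{2}}\,q_{i}f_{i},\qquad
(\Aop\f)_{i}=\frac{s}{\Gamma}\,L_{\rho_{i}}f_{i}.
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
the norm of $L^{2}(\Omega)^{d}$, and we introduce the nonnegative quantities
\[
G(t)=\sum_{i\in I}\int_{\Omega}|\nabla f_{i}|^{2},\qquad
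P(t)=\frac{s}{\Gamma^{2}}\sum_{i\in I}\int_{\Omega}q_{i}f_{i}^{2}.
\]

\subsection{Step 2: Cancellation of the boundary terms}

We show that $G+P$ is absolutely continuous on $[t_{1},T]$ and that, for almost
every $t$,
\begin{gather}
\langle\Aop\f,\f\rangle=0,\qquad\langle\Sop\f,\f\rangle=G+P,\qquad
(G+P)'=\frac{2}{\Gamma}P+2\langle\Sop\f,\partial_{t}\f\rangle,\label{id1}\\
\langle\Sop\f,\Aop\f\rangle=\frac{s}{\Gamma}\sum_{i\in I}\int_{\Omega}
\Big(2\nabla f_{i}\cdot\nabla^{2}\rho_{i}\,\nabla f_{i}
+f_{i}\,\nabla\Delta\rho_{i}\cdot\nabla f_{i}
-\frac{s}{\Gamma^{2}}f_{i}^{2}\,\nabla\rho_{i}\cdot\nabla q_{i}\Big).
\label{id2}
\end{gather}
These identities use the boundary condition but not the equation. Once
integrated in time, they pass to the limit in
$H^{1}(t_{1},T;L^{2}(\Omega))\cap L^{2}(t_{1},T;H_{\nu}^{2})$. So it suffices to
prove them for an arbitrary $u\in C^{1}([t_{1},T];H_{\nu}^{2})$.

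Green's formula and Proposition 2 give (\ref{id1}) and (\ref{id2}) up to
boundary terms. Since $\partial_{\nu}f_{i}=-\frac{s}{\Gamma}f_{i}\,\partial_{\nu
}\rho_{i}$, each boundary term is a function of $t$ times
\[
\int_{\partial\Omega}\sum_{i\in I}Q_{i}\,\partial_{\nu}\rho_{i},\qquad
\text{with }Q_{i}=f_{i}^{2},\quad f_{i}\partial_{t}f_{i},\quad q_{i}f_{i}^{2},
\quad|\nabla f_{i}|^{2}\quad\text{or}\quad f_{i}L_{\rho_{i}}f_{i}.
\]
By Proposition 1 $(ii)$, the sum equals $(Q_{+}-Q_{-})\,\partial_{\nu}\rho_{+}$,
so we only need $Q_{+}=Q_{-}$ on $\partial\Omega$. There $f_{+}=f_{-}$ for all
$t$ and $q_{+}=q_{-}$, which settles the first three cases. Moreover, on
$\partial\Omega$ the vector $\nabla u$ is tangential, $\nabla\rho_{\pm}$ is
normal and $\Delta\rho_{\pm}=0$. Therefore
\[
|\nabla f_{\pm}|^{2}=e^{-2s\rho_{\pm}/\Gamma}|\nabla u|^{2}
+\frac{s^{2}}{\Gamma^{2}}|\nabla\rho_{\pm}|^{2}f_{\pm}^{2},\qquad
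L_{\rho_{\pm}}f_{\pm}=-\frac{2s}{\Gamma}|\nabla\rho_{\pm}|^{2}f_{\pm}.
\]
Neither expression depends on the sign, which settles the last two cases.

\subsection{Step 3: The commutator estimate}

Multiply Proposition 1 $(iii)$, with $\sigma=2s/\Gamma$, by $su^{2}/\Gamma^{2}$
and integrate over $\Omega$. As $q_{i}\leq\rho_{i}$, we obtain
\[
cP\leq\frac{s}{\Gamma^{2}}\sum_{i\in I}\int_{\Omega}|\nabla\rho_{i}|^{2}f_{i}^{2}
+\frac{1}{2\Gamma}\|\f\|^{2}.
\]
We use this and (\ref{q}) for the last term of (\ref{id2}), and Young's
inequality for the middle one. The result is
\[
2\langle\Sop\f,\Aop\f\rangle\leq\frac{s}{\Gamma}
\Big(C_{1}G+\frac{1}{2}\|\f\|^{2}-cP+\frac{1}{2\Gamma}\|\f\|^{2}\Big).
\]
Since $sC_{1}\leq1\leq2-\varepsilon$, $sc=\varepsilon$, $s\leq1$ and
$\Gamma\leq1$, it follows that
\begin{equation}
\frac{2}{\Gamma}P+2\langle\Sop\f,\Aop\f\rangle\leq
\frac{2-\varepsilon}{\Gamma}(G+P)+\frac{1}{\Gamma^{2}}\|\f\|^{2}. \label{comm}
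\end{equation}

\subsection{Step 4: A bound for the frequency function}

By (\ref{lambda}), $\|\f\|$ does not vanish. So the frequency function
$\N=(G+P)/\|\f\|^{2}\geq0$ is absolutely continuous on $[t_{1},T]$. From
(\ref{eq}) and (\ref{id1}),
\begin{equation}
\Big|\frac{d}{dt}\ln\|\f\|+\N\Big|\leq\alpha. \label{log}
\end{equation}
The vector $R=\Sop\f-\N\f$ is orthogonal to $\f$, as is $\Aop\f$, and
$\partial_{t}\f=\Aop\f-R-\N\f-a\f$. Hence, by (\ref{id1}),
\[
\N'\|\f\|^{2}=\frac{2}{\Gamma}P+2\langle R,\partial_{t}\f\rangle
=\frac{2}{\Gamma}P+2\langle\Sop\f,\Aop\f\rangle-2\|R\|^{2}-2\langle R,a\f\rangle.
\]
The last two terms add up to at most $\alpha^{2}\|\f\|^{2}$. Thus (\ref{comm})
gives $\N'\leq\frac{2-\varepsilon}{\Gamma}\N+\Gamma^{-2}+\alpha^{2}$. As
$\alpha^{2}\leq\lambda^{3}$ and $\Gamma\leq3/\lambda$, we deduce
\begin{equation}
(\Gamma^{2-\varepsilon}\N)'\leq(1+\alpha^{2}\Gamma^{2})\,\Gamma^{-\varepsilon}
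\leq10\lambda\,\Gamma^{-\varepsilon}. \label{mono}
\end{equation}

We need a starting value for (\ref{mono}). By (\ref{lambda}), together with
$0\leq s\rho_{i}\leq1$ and $\Gamma(t_{2})\geq1/\lambda$,
\begin{equation}
\|\f(t_{1})\|\leq\sqrt{d}\,e^{\lambda},\qquad\|\f(t_{2})\|\geq e^{-2\lambda}.
\label{ends}
\end{equation}
Then (\ref{log}) yields $\int_{t_{1}}^{t_{2}}\N\leq\ln\sqrt{d}+3\lambda
+T\alpha\leq C\lambda$. Since $t_{2}-t_{1}=1/\lambda$, there is $t_{0}\in
[t_{1},t_{2}]$ with $\N(t_{0})\leq C\lambda^{2}$. Integrating (\ref{mono}) from
$t_{0}$ to $t\in[t_{2},T]$, we find
\[
h^{2-\varepsilon}\N(t)\leq\Gamma(t)^{2-\varepsilon}\N(t)\leq
C\lambda^{2}\Big(\frac{3}{\lambda}\Big)^{2-\varepsilon}
+\frac{10\lambda}{1-\varepsilon}\Big(\frac{3}{\lambda}\Big)^{1-\varepsilon}
\leq C_{2}\lambda^{\varepsilon}.
\]
As $h\lambda=\delta$, this reads
\begin{equation}
h^{2}\,\N(t)\leq C_{2}\,\delta^{\varepsilon}\qquad\text{for all }t\in[t_{2},T].
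\label{bound}
\end{equation}

\subsection{Step 5: The lower bound on $\omega$}

Fix $\delta\in(0,1]$, depending only on $(\Omega,\omega)$, such that
$C_{2}\delta^{\varepsilon}\leq\varepsilon/4$. Outside $\omega$ we have
$sq_{i}\geq sc/2=\varepsilon/2$, by (\ref{q}) and Proposition 1 $(i)$. Since
$\Gamma(T)=h$, (\ref{bound}) at $t=T$ gives
\[
\frac{\varepsilon}{2}\sum_{i\in I}\int_{\Omega\setminus\omega}f_{i}(\cdot,T)^{2}
\leq h^{2}P(T)\leq h^{2}\,\N(T)\,\|\f(T)\|^{2}
\leq\frac{\varepsilon}{4}\|\f(T)\|^{2}.
\]
So at least half of $\|\f(T)\|^{2}$ comes from $\omega$. As $|f_{i}|\leq|u|$,
\[
\|\f(T)\|^{2}\leq2d\,\|u(\cdot,T)\|_{L^{2}(\omega)}^{2}.
\]
The bound (\ref{bound}) also gives $\N\leq h^{-2}=\lambda^{2}/\delta^{2}$ on the
interval $[t_{2},T]$, whose length is $1/\lambda$. By (\ref{log}) and
(\ref{ends}),
\[
\ln\|\f(T)\|\geq-2\lambda-\frac{\lambda}{\delta^{2}}-T\alpha
\geq-(3+\delta^{-2})\lambda.
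\]
The last two displays give (\ref{goal}) with $M=3+\delta^{-2}+\ln(2d)$, and
Theorem 1 is proved.

\end{document}
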